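\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Primitive Embeddings of Lattices over Valuation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Jordan decompositions determine when two lattices over the integers of a
non-dyadic local field are isomorphic, and Zemel \cite{Ze} showed that they do
so over every 2-Henselian valuation ring in which 2 is a unit. They also
determine when a lattice $N$ embeds in a lattice $L$, by a theorem of O'Meara
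\cite{O1}. For dyadic fields the latter question was settled in stages by
O'Meara \cite{O1}, Riehm \cite{R}, and Beli \cite{B1}. Many applications,
however, require a \emph{primitive} embedding, i.e., one with a torsion-free
cokernel. Equivalently, one asks whether a Gram matrix of $N$ is a principal
submatrix of a Gram matrix of $L$. Of the six basic local problems listed in the
introduction of \cite{B1}, two are recorded there as open, also for non-dyadic
fields: deciding whether a primitive embedding exists, and computing the
associated group of spinor norms.

In this paper we solve the first problem over every 2-Henselian valuation ring
$R$ with $2\in R^{*}$, with any value group and any residue field. Let $\K$ be
the field of fractions, let $H$ be the hyperbolic plane, put $c=\rk L-\rk N$,
and let $L_{\leq\gamma}$ be the sum of the Jordan components of $L$ of valuation
at most $\gamma$. If the residue field is not $\F_{3}$, then \emph{$N$ embeds
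primitively in $L$ if and only if there are isometric embeddings}
\[\K N_{\leq\gamma}\hookrightarrow\K L_{\leq\gamma}\hookrightarrow
\K N_{\leq\gamma}\oplus\K H^{c}\qquad\text{\emph{for every} }\gamma.\]
Over $\F_{3}$ there is exactly one further obstruction, which we determine. In
fact, we compute the least number of generators of the cokernel of an embedding
of $N$ in $L$. We then solve the second problem for non-dyadic local fields
whose residue field has at least 7 elements.

In residue characteristic 2 the criterion is false, and we do not obtain an
exact substitute. We prove instead that over all dyadic local fields the
elementary divisors determine the least number of generators up to an absolute
constant. In particular, let $d$ be the maximum of
$\rk L_{\leq\gamma}-\rk N_{\leq\gamma}$, and assume that $N$ embeds in $L$. Then
$d\leq2c$ is necessary for a primitive embedding and $d\leq2c-17$ is sufficient,
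whatever the ranks and the ramification. This gives an existence theorem for
primitive embeddings in arbitrary indefinite lattices over number fields.

The closest earlier criteria are those of James \cite{J} and Nikulin
\cite[Theorem 1.12.2]{N}, in which $L$ is unimodular. For general $L$ over $\Z$,
Proposition 1.15.1 of \cite{N} reduces the question to a search over subgroups
of discriminant groups and over orthogonal complements. Primitive embeddings of
$p$-elementary lattices are analyzed in \cite{Zh}. Taking dimensions in our
criterion gives the interlacing inequalities of S\'a \cite{Sa} and Thompson
\cite{T} for the invariant factors of a submatrix. For corners of $p$-adic
alternating and unramified Hermitian matrices see \cite{SV}. Spinor norms of
embeddings without the primitivity condition are computed in \cite{HSX} and
\cite{B2}, and the primitive case with $\rk N=1$ and $\rk L=3$ is treated in
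\cite{EHH}.

Section \ref{Obs} sets up the invariants and derives the necessary conditions.
Section \ref{Main} shows that they are sufficient. The spinor norms are computed
in Section \ref{Spin}. Section \ref{Ch2}, whose method is different, deals with
residue characteristic 2 and with number fields.

\section{Obstructions from Jordan Decompositions \label{Obs}}

Let $R$ be a valuation ring whose field of fractions $\K$ has characteristic
different from 2. We denote the valuation by $v$, the value group by $\Gamma$,
and the residue field by $\F$. We put $I_{\gamma}=\{a\in\K\,|\,v(a)>\gamma\}$,
and a bar denotes reduction modulo the maximal ideal $I_{0}$.

Our terminology is that of \cite{Ze}. A \emph{lattice} is a free $R$-module of
finite rank with a non-degenerate symmetric $R$-valued bilinear form $(x,y)$,
and $x^{2}=(x,x)$ is the \emph{norm} of $x$. A lattice is \emph{uni-valued} of
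valuation $\gamma$ if its form is a unimodular form multiplied by an element of
valuation $\gamma$. The sign $\oplus$ denotes orthogonal sums, and
$\langle a_{1},\ldots,a_{k}\rangle$ is a diagonal form. The lattice $H(s)$ has a
basis $e,e'$ of norm 0 vectors with $(e,e')=s$, and $H=H(1)$. The reflection in
a vector $z$ is $\tau_{z}(x)=x-2(x,z)z/z^{2}$. We view the dual $M^{*}$ of a
lattice $M$ inside the space $\K M$. If all the Jordan components of $M$ have
valuation at most $v(s)$, then
\begin{equation}
sM^{*}\subseteq M\qquad\text{and}\qquad(M^{*},M^{*})\subseteq s^{-1}R.
\label{dual}
\end{equation}

Fix lattices $N$ and $L$, of ranks $n$ and $m=n+c$. An \emph{embedding}
$f:N\to L$ is a linear map preserving the forms. If there is one, we say that
$L$ \emph{represents} $N$. The least number of generators of $L/f(N)$ is
$\mu(f)=\dim\ol{L}/\ol{f}(\ol{N})\geq c$, and $f$ is primitive precisely when
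$\mu(f)=c$. We write $\mu(N,L)$ for the minimum of $\mu(f)$.

Choose \emph{levels} $0\leq\gamma_{1}<\ldots<\gamma_{t}$ in $\Gamma$, including
the valuations of all the Jordan components of both lattices. Choose $s_{j}$
with $v(s_{j})=\gamma_{j}$, and put $s_{t+1}=0$. By Proposition 1.2 of \cite{Ze}
we can write $L=\bigoplus L_{j}$ and $N=\bigoplus N_{j}$, where $L_{j}$ and
$N_{j}$ are uni-valued of valuation $\gamma_{j}$ or zero. From now on, symbols
like $L_{\leq j}$ and $N_{>j}$ denote partial sums of these decompositions. We
put
\[l_{j}=\rk L_{\leq j},\qquad n_{j}=\rk N_{\leq j},\qquad
d_{j}=l_{j}-n_{j},\qquad d=\max_{j}d_{j}.\]
In particular $d_{0}=0$ and $d_{t}=c$.

\smallskip

\emph{Until the end of Section \ref{Spin} we assume that $2\in R^{*}$ and that
$R$ is 2-Henselian}, so that every element of $1+I_{0}$ is a square. Then
lattices have orthogonal bases, and their Jordan components are unique up to
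isomorphism. Moreover, if these components have valuations at most $\gamma$,
then changing the Gram matrix modulo $I_{\gamma}$ does not change the
isomorphism class (Corollary 1.3 and Theorems 2.4 and 1.5 of \cite{Ze}). By
splitting off primitive isotropic vectors, we can write every uni-valued lattice
of valuation $v(s)$ as the sum of an anisotropic lattice and copies of $H(s)$.
The next lemma is a form of Springer's description of spaces by their residue
forms.

\begin{lem}
$(i)$ If $y$ and $z$ are orthogonal vectors in an anisotropic space, then
$v\big((y+z)^{2}\big)=\min\{v(y^{2}),v(z^{2})\}$. $(ii)$ Let $A$ be an
anisotropic lattice with an orthogonal basis whose norms have valuations outside
$\gamma+2\Gamma$, and let $E$ and $U$ be uni-valued of valuation $\gamma$. If
$\K U$ embeds in $\K A\oplus\K E$, then $U$ is isomorphic to an orthogonal
summand of $E$. \label{aniso}
\end{lem}

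\begin{proof}
If $(i)$ fails then $-y^{2}/z^{2}$ lies in $1+I_{0}$. It is therefore a square,
and $y$ and $z$ span an isotropic plane.

For $(ii)$, let $b$ be the norm of a vector in an orthogonal basis of $U$. If
$E$ is isotropic, then it contains a copy of $H(b)$, and hence a vector of norm
$b$. Otherwise, by $(i)$, the non-zero norms in $\K E$ have valuations in
$\gamma+2\Gamma$ and those in $\K A$ do not, so that $A\oplus E$ is anisotropic.
Writing $b=y^{2}+z^{2}$ with $y\in\K A$ and $z\in\K E$, we get
$v(z^{2})=\gamma<v(y^{2})$. Then $z\in E$ by $(i)$, and $b/z^{2}$ is the square
of a unit. In both cases $\langle b\rangle$ is a summand of $E$. We cancel it
over $\K$ and apply induction.
\end{proof}

\begin{defn}
Assume that $\K N_{\leq j}$ embeds in $\K L_{\leq j}$ for all $j$. Define the
space $C_{j}$, of dimension $d_{j}$, by
$\K L_{\leq j}\cong\K N_{\leq j}\oplus C_{j}$, and let $h_{j}$ be its Witt
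index. We call $j$ \emph{exceptional} if $\F=\F_{3}$ and, for some $a$,
\[N_{j}\cong\langle a\rangle,\qquad L_{j}\cong\langle-a\rangle,\qquad
C_{j-1}\cong\langle a\rangle\oplus D,\]
where no vector of the space $D$ has a norm of valuation $\gamma_{j}$. We put
$\varepsilon_{j}=1$ if $j$ is exceptional, and $\varepsilon_{j}=0$ otherwise.
\end{defn}

For exceptional $j$ both $C_{j-1}$ and $C_{j}\cong\langle-a\rangle\oplus D$ are
anisotropic, and $d_{j}=d_{j-1}$.

\begin{prop}
If $f:N\to L$ is an embedding, then for every $j$ the space $\K N_{\leq j}$
embeds in $\K L_{\leq j}$, and $\mu(f)\geq d_{j}-h_{j}+\varepsilon_{j}$.
\label{nec}
\end{prop}

\begin{proof}
Let $p$ be the composition of $f$ with the projection to $L_{\leq j}$. Then
$(px,py)\equiv(x,y)$ modulo $s_{j+1}R$. Hence $P=p(N_{\leq j})$ is isomorphic to
$N_{\leq j}$, and we may take $C_{j}=P^{\perp}\subseteq\K L_{\leq j}$. For
$y\in N_{>j}$, the orthogonal projection of $py$ to $\K P$ lies in
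$s_{j+1}P^{*}$. By \eqref{dual}, the component $y'$ of $py$ in $C_{j}$ therefore
satisfies
\begin{equation}
y'\equiv py\pmod{I_{0}L_{\leq j}},\qquad
(y_{1}',y_{2}')\equiv(py_{1},py_{2})\pmod{s_{j+1}I_{0}}. \label{proj}
\end{equation}

Put $\rho=\dim\ol{p}(\ol{N}_{>j})$, and choose $y_{1},\ldots,y_{\rho}\in N_{>j}$
such that the $y_{i}'$ are part of a basis of $L_{\leq j}$. Take
$z_{i}\in L_{\leq j}^{*}$ with $(z_{i},y_{k}')=\delta_{ik}$, and let $z_{i}'$ be
the component of $z_{i}$ in $C_{j}$. The other component lies in $P^{*}$, so
that $(z_{i}',z_{k}')\in s_{j}^{-1}R$ by \eqref{dual}. The Gram matrix of the
vectors $y_{i}'$ and $s_{j}z_{i}'$ is thus congruent modulo $I_{\gamma_{j}}$ to
$s_{j}\binom{0\ \ 1}{1\ B}$, in blocks of size $\rho$, with $B$ integral. These
vectors therefore span a copy of $H(s_{j})^{\rho}$ in $C_{j}$. This shows that
$\rho\leq h_{j}$, and hence $\mu(f)\geq l_{j}-n_{j}-\rho\geq d_{j}-h_{j}$.

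Now let $j$ be exceptional, and apply the above to the index $j-1$, so that $p$
takes values in $L_{<j}$. As $h_{j-1}=0$, the map $\ol{p}$ vanishes on
$\ol{N}_{\geq j}$. For $y\in N_{\geq j}$, let $\eta(y)$ be the coordinate of $y$
in $N_{j}=\langle a\rangle$, and let $\xi(y)$ be that of $f(y)$ in
$L_{j}=\langle-a\rangle$. If $\ol{\xi}\neq0$, then we can choose $y$ for which
both coordinates are units. By \eqref{proj},
\[(y')^{2}\equiv(py)^{2}\equiv a\eta(y)^{2}+a\xi(y)^{2}\equiv-a
\pmod{I_{\gamma_{j}}}.\]
But by Lemma \ref{aniso}, every norm of valuation $\gamma_{j}$ in
$\langle a\rangle\oplus D$ is congruent to $a$. Hence $\ol{\xi}=0$. This means
that $\ol{f}(\ol{N}_{\geq j})\subseteq\ol{L}_{>j}$, and it follows that
$\mu(f)\geq l_{j}-n_{j-1}=d_{j}+1$.
\end{proof}

\section{The Interlacing Theorem if $2\in R^{*}$ \label{Main}}

We shall construct a descending chain of lattices between $L$ and $N$, and put
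each link of the chain in general position with respect to the next one. Call
two subspaces $X$ and $Y$ of a vector space $E$ \emph{transversal} if
$X\cap Y=0$ or $X+Y=E$.

\begin{lem}
Let $X$ and $Y$ be subspaces of a non-degenerate space $E$ over $\F$. Then there
is a product $\sigma$ of reflections such that either $\sigma X$ and $Y$ are
transversal, or else $\F=\F_{3}$, $E$ is a hyperbolic plane, and $\sigma X=Y$ is
an anisotropic line. \label{trans}
\end{lem}

\begin{proof}
We may assume that no reflection applied to $X$ lowers $\dim X\cap Y$. Suppose
that there are non-zero vectors $y\in X\cap Y$ and $y'\in(X+Y)^{\perp}$. If
$z^{2}\cdot(z,y)(z,y')\neq0$, then $z\notin X+Y$, and
$\tau_{z}X\cap Y=X\cap Y\cap z^{\perp}$ is smaller than $X\cap Y$. Thus this
non-zero polynomial of degree 4 in $z$ vanishes on $E$, which forces
$\F=\F_{3}$.

The norm then vanishes at all the points of the affine subspaces $(z,y)=\pm1$,
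$(z,y')=\pm1$. Having degree $2<3$, it vanishes on them as a polynomial. These
subspaces span $E$, so that $\{y,y'\}^{\perp}$ lies in the radical and is 0.
Hence $E$ is spanned by $y$ and $y'$, and it is isotropic. It is therefore a
hyperbolic plane with the orthogonal basis $y,y'$, and $X=Y=\F y$.
\end{proof}

\begin{thm}
Let $R$ be a 2-Henselian valuation ring with $2\in R^{*}$. Then $L$ represents
$N$ if and only if $\K N_{\leq j}$ embeds in $\K L_{\leq j}$ for every $j$, and
in this case
\[\mu(N,L)=\max\Big\{c,\ \max_{j}(d_{j}-h_{j}+\varepsilon_{j})\Big\}.\]
In particular, $N$ embeds primitively in $L$ if and only if, in addition,
$d_{j}-h_{j}+\varepsilon_{j}\leq c$ for every $j$. \label{main}
\end{thm}

For local fields the first assertion is O'Meara's theorem from \cite{O1}.

\begin{proof}
Assume that the spaces $C_{j}$ exist, and denote the asserted maximum by $k$. In
view of Proposition \ref{nec}, it suffices to find an embedding $f$ with
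$\mu(f)\leq k$.

\smallskip

\emph{Step 1: The chain.} We construct lattices
$P_{j}=A_{j}\oplus H(s_{j})^{h_{j}}$ with $\K P_{j}\cong C_{j}$, where $A_{j}$ is
anisotropic and has an orthogonal basis whose norms have valuations at most
$\gamma_{j}$. We put $L^{(j)}=P_{j}\oplus L_{>j}$, and start from $P_{0}=0$ and
$L^{(0)}=L$.

Suppose that $P_{j-1}$ is given. Take those basis vectors of $A_{j-1}$ whose
norms have valuations in $\gamma_{j}+2\Gamma$, and multiply them by elements of
$I_{0}$ so that these valuations become $\gamma_{j}$. Let $A_{j}''$ be the span
of the resulting vectors. Let $A_{j}'$ be the span of the other basis vectors,
each multiplied by any element of $R$ (for instance 1) which keeps the valuation
of its norm below $\gamma_{j}$. In each plane $H(s_{j-1})$ multiply $e'$ by
$s_{j}/s_{j-1}$. This produces lattices
\[E_{j}=A_{j}''\oplus H(s_{j})^{h_{j-1}}\oplus L_{j},\qquad
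M_{j}=A_{j}'\oplus E_{j}\oplus L_{>j}\subseteq L^{(j-1)},\]
with $E_{j}$ uni-valued of valuation $\gamma_{j}$. By Witt cancellation over
$\K$,
\[\K A_{j}'\oplus\K E_{j}\cong C_{j-1}\oplus\K L_{j}\cong\K N_{j}\oplus C_{j}.\]
Lemma \ref{aniso} thus allows us to write $E_{j}=N_{j}\oplus E_{j}'$, and we set
$P_{j}=A_{j}'\oplus E_{j}'$. The sum of $A_{j}'$ and the anisotropic part of
$E_{j}'$ is anisotropic, because the valuations of their non-zero norms lie in
different classes modulo $2\Gamma$. Hence $P_{j}$ has the required form. Note
that
\[M_{j}=N_{j}\oplus L^{(j)}\subseteq L^{(j-1)},\qquad\rk M_{j}=\rk L^{(j-1)}.\]

We record a consequence of Lemma \ref{aniso}$(i)$:
\begin{equation}
\begin{array}{l}
\text{if }x\in M_{j}\text{ and }v(x^{2})\geq\gamma_{j}\text{, then the component
of }x\text{ in }A_{j}'\\
\text{lies in }I_{0}A_{j}'\text{ and has its norm in }I_{\gamma_{j}}.
\end{array} \label{low}
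\end{equation}
Indeed, the norm of this component has valuation at least $\gamma_{j}$, and
equality is excluded by the definition of $A_{j}'$.

\smallskip

\emph{Step 2: Automorphisms of $M_{j}$.} Endow $\ol{E}_{j}$ with the reduction of
the form $s_{j}^{-1}(\cdot,\cdot)$. Every reflection of $\ol{E}_{j}$ lifts to a
reflection of $E_{j}$, and hence of $M_{j}$. Next, let
$\varphi:E_{j}\to L_{>j}$ be any linear map. Its adjoint $\varphi'$ takes
$L_{>j}$ into $I_{0}E_{j}$. The endomorphism $S=\varphi-\varphi'$ of $M_{j}$,
taken to be 0 on $A_{j}'$, is skew-adjoint, and its reduction $\ol{\varphi}$ has
square 0. Therefore $(2+S)(2-S)^{-1}$ is an automorphism of the lattice $M_{j}$
with reduction $1+\ol{\varphi}$. We call it a \emph{shear}.

\smallskip

\emph{Step 3: General position.} By descending induction we construct embeddings
$f_{j}:N_{>j}\to L^{(j)}$ with $\mu(f_{j})\leq k$. Then $f=f_{0}$ is the desired
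embedding. For $j=t$ we have $N_{>t}=0$ and $\rk L^{(t)}=c$. Given $f_{j}$, we
shall take
\[f_{j-1}=\sigma_{j}\circ(\mathrm{id}_{N_{j}}\oplus f_{j}):
N_{\geq j}\to M_{j}\subseteq L^{(j-1)}\]
for a suitable automorphism $\sigma_{j}$ of $M_{j}$.

Let $X\subseteq\ol{M}_{j}$ be the image of the reduction of
$\mathrm{id}\oplus f_{j}$. It has codimension $\mu(f_{j})$, and by \eqref{low} it
is contained in $Z=\ol{E}_{j}+\ol{L}_{>j}$. Let $X_{1}$ be its projection to
$\ol{E}_{j}$. Then $X_{1}$ contains $\ol{N}_{j}$, and if $N_{j}=0$ then $X_{1}$
is totally isotropic, again by \eqref{low}. The kernel $Y$ of the map
$Z\to\ol{L^{(j-1)}}$ lies in $\ol{E}_{j}$. It is spanned by $\ol{A_{j}''}$ and
the $h_{j-1}$ rescaled vectors $e'$. The image of $Z$ in $\ol{L^{(j-1)}}$ thus
has codimension
\[\rk A_{j}'+\dim Y=\rk A_{j-1}+h_{j-1}=d_{j-1}-h_{j-1}.\]

First we move $X$ by reflections of $E_{j}$, until $X_{1}$ and $Y$ are as in
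Lemma \ref{trans}. Suppose that the second alternative of that lemma occurs.
Since $Y$ is an anisotropic line, we have $h_{j-1}=0$ and
$A_{j}''\cong\langle a\rangle$ for some $a$. Since $\ol{E}_{j}$ is a hyperbolic
plane, $L_{j}\cong\langle-a\rangle$. Since $X_{1}$ is isometric to $Y$, we get
$N_{j}\cong\langle a\rangle$. Thus $j$ is exceptional, with $D=\K A_{j}'$. In
all cases, then, either $X_{1}\cap Y=0$, or $X_{1}+Y$ has codimension at most
$\varepsilon_{j}$ in $\ol{E}_{j}$.

Next we apply a shear, which does not change $X_{1}$. Put
$X_{0}=X\cap\ol{L}_{>j}$. The subspace $X$ is the inverse image of the graph of
a linear map $\psi:X_{1}\to\ol{L}_{>j}/X_{0}$, and a shear adds to $\psi$ an
arbitrary linear map. We can therefore make the restriction of $\psi$ to
$X_{1}\cap Y$ injective or surjective.

If it is injective then $X\cap Y=0$, and hence $\mu(f_{j-1})=\mu(f_{j})\leq k$.
Otherwise $X_{1}\cap Y\neq0$, and $X+Y$ contains $\ol{L}_{>j}$. The codimension
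of $X+Y$ in $Z$ is then that of $X_{1}+Y$ in $\ol{E}_{j}$, so that
\[\mu(f_{j-1})\leq d_{j-1}-h_{j-1}+\varepsilon_{j}.\]
For exceptional $j$ the right hand side equals $d_{j}-h_{j}+\varepsilon_{j}$. It
is thus at most $k$ in every case, and the induction is complete.
\end{proof}

A space of dimension $d_{j}$ and Witt index $h_{j}$ embeds in $\K H^{c}$ exactly
when $d_{j}-h_{j}\leq c$. Applying the first assertion of Theorem \ref{main}
also to the lattices $L$ and $N\oplus H^{c}$, we obtain

\begin{cor}
If $\F\neq\F_{3}$ then the following are equivalent: $(i)$ $N$ embeds
primitively in $L$. $(ii)$ For every $j$ there are embeddings
$\K N_{\leq j}\hookrightarrow\K L_{\leq j}\hookrightarrow
\K N_{\leq j}\oplus\K H^{c}$. $(iii)$ $L$ represents $N$, and $N\oplus H^{c}$
represents $L$. \label{inter}
\end{cor}

\begin{cor}
Assume that $\F\neq\F_{3}$. Each of the following conditions implies that $N$
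embeds primitively in $L$. $(i)$ $N\oplus M$ embeds primitively in $L\oplus M$
for some lattice $M$. $(ii)$ $L$ represents $N$, and some sublattice of $N$ of
rank $n$ embeds primitively in $L$. $(iii)$ $R$ is Henselian, and a primitive
embedding exists over the valuation ring of an extension of $\K$ of odd degree.
\label{conseq}
\end{cor}

\begin{proof}
For $(i)$ we cancel $\K M_{\leq j}$ in condition $(ii)$ of Corollary
\ref{inter}. Part $(ii)$ is immediate from condition $(iii)$ there. Part $(iii)$
follows from Springer's theorem that Witt indices, and hence embeddings of
spaces, are unaffected by extensions of odd degree.
\end{proof}

All three assertions fail over $\Z_{3}$. The lattice $L=\langle1,-9\rangle$
represents $N=\langle9\rangle$, but not primitively, since the level 2 is
exceptional. Nevertheless, $\langle9,9\rangle\cong\langle-9,-9\rangle$ embeds
primitively in $L\oplus\langle9\rangle$, the lattice $\langle81\rangle$ embeds
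primitively in $L$, and $N$ does so over the unramified cubic extension.

Over a non-dyadic local field, anisotropic spaces have dimension at most 4.
Hence $d_{j}-h_{j}\leq d/2+2$, and $d_{j}\leq3$ for exceptional $j$. As
$d\geq c$, the inequality $d\leq2c-4$ implies $c\geq4$. Theorem \ref{main} thus
shows that
\begin{equation}
\text{if }L\text{ represents }N\text{ and }d\leq2c-4,\text{ then }\mu(N,L)=c.
\label{odd}
\end{equation}
The constant is sharp, as $N=\langle9\rangle$ and $L=\langle1,3,3,-9\rangle$
over $\Z_{3}$ show.

\section{Spinor Norms of Primitive Embeddings \label{Spin}}

In this section $\K$ is a local field whose residue field has odd order
$q\geq7$, and $\Gamma=\Z$. Let $N$ be a primitive sublattice of $L$, and put
$V=\K L$. As levels we take only the valuations which occur in $L$ or in $N$.
The determinant and the spinor norm define a locally constant homomorphism
\[\vartheta:O(V)\to\Omega=\{\pm1\}\times\K^{*}/(\K^{*})^{2},\qquad
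\vartheta(\tau_{z})=(-1,z^{2}).\]
Let $\Theta\subseteq\Omega$ consist of the classes $\vartheta(\sigma)$ of those
$\sigma$ for which $\sigma N$ is a primitive sublattice of $L$. The primitive
relative spinor norm group of \cite{B1} is $\{a\,|\,(1,a)\in\Theta\}$.

Let $G_{j}$ be the subgroup generated by the elements $(-1,a)$, where $a$ runs
over the norms of valuation $\gamma_{j}$ in $C_{j-1}\oplus\K L_{j}$. Let
$G_{\infty}$ be defined in the same way from all the non-zero norms in $C_{t}$,
and put $G=G_{1}\cdots G_{t}G_{\infty}$. We need a refinement of Lemma
\ref{trans}.

\begin{lem}
Let $X$ and $Y$ be transversal subspaces of a non-degenerate space $E$ over
$\F$, which are not both totally isotropic of dimension $\frac{1}{2}\dim E$. Let
$a\neq0$ be a norm in $E$. Then there is $z\in E$ with $z^{2}\in a(\F^{*})^{2}$
such that $\tau_{z}X$ and $Y$ are transversal. \label{trans2}
\end{lem}

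\begin{proof}
Passing to orthogonal complements if necessary, we assume that $X\cap Y=0$. If
$X+Y\neq E$, we enlarge $X$ to a complement of $Y$ containing an anisotropic
vector. We may thus assume that $X$ and $Y$ are complementary and not both
totally isotropic. Write $z=x+y$ with $x\in X$ and $y\in Y$. If
$\tau_{z}X\cap Y\neq0$ then $\tau_{z}x\in Y$ with $x\neq0$. This means that
$z^{2}=2(x,z)$, i.e., that the non-zero quadratic form $Q(z)=y^{2}-x^{2}$
vanishes at $z$.

Take an anisotropic $z_{0}$ with $Q(z_{0})\neq0$. If $\dim E=1$ we are done.
Otherwise, a non-degenerate plane containing $z_{0}$ has at least
$(q-1)/2\geq3$ lines with norms in the square class of $a$, and $Q$ vanishes on
at most two of them.
\end{proof}

\begin{thm}
If $h_{i}>0$ and $d_{i}-h_{i}<c$ for some $i$, then $\Theta=\Omega$. Otherwise
$\Theta=G$. \label{spin}
\end{thm}

\begin{proof}
We use the chain from the proof of Theorem \ref{main}, rescaling so that each
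$A_{j}'$ is uni-valued of valuation $\gamma_{j}-1$. The chain realizes the
$N_{j}$ as mutually orthogonal sublattices of $L$, and so defines an embedding
$\iota:N\to L$. We extend automorphisms of $M_{j}$ to $V$ by the identity on
$\iota(N_{<j})$. The embedding constructed there is then
$\sigma_{1}\cdots\sigma_{t}\iota$. Let $\Theta_{0}$ be the set of the classes
$\vartheta(\sigma)$ for which $\sigma\iota$ is a primitive embedding in $L$. By
Witt's theorem $\Theta$ is a translate of $\Theta_{0}$, and $1\in\Theta$. It
therefore suffices to prove the assertion for $\Theta_{0}$.

By Lemma \ref{aniso}, $G_{j}$ is generated by the classes of the reflections in
vectors of $E_{j}$ whose norms have valuation $\gamma_{j}$. Shears have trivial
class. Indeed, a shear is unipotent modulo $I_{0}$, so that its $p^{k}$th powers
tend to 1, where $p$ is the odd residue characteristic.

Consider Step 3 of that proof. If $N_{j}\neq0$ then $X_{1}$ is not totally
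isotropic, and if $L_{j}\neq0$ then $Y^{\perp}\supseteq\ol{L}_{j}$ is not. Hence
Lemma \ref{trans2} applies to $X_{1}$ and $Y$. Using it repeatedly before the
shear, we can give $\sigma_{j}$ any prescribed class in $G_{j}$. We may also
multiply $\sigma_{1}\cdots\sigma_{t}$ on the right by any isometry of
$\iota(N)^{\perp}\cong C_{t}$. This proves that $G\subseteq\Theta_{0}$.

\smallskip

Assume now that $h_{i}>0$ and $d_{i}-h_{i}<c$. We may suppose that
$G\neq\Omega$, and then $i<t$. As $E_{i}$ is isotropic, $G_{i}$ has index 2 in
$\Omega$: it consists of the pairs $(1,a)$ with $v(a)$ even and the pairs
$(-1,a)$ with $v(a)\equiv\gamma_{i}\pmod2$. The same holds for $i+1$, so that
$\gamma_{i+1}-\gamma_{i}$ is even. Insert the new level $\gamma_{i}+1$, and
repeat the construction (this changes $\Theta_{0}$ only by a translation).

At the new level, after making $X_{1}$ and $Y$ transversal, we may apply one
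more reflection. Either it can be chosen to preserve transversality, by Lemma
\ref{trans2}, or $X_{1}$ and $Y$ are complementary and the reflection leaves
$X_{1}+Y$ of codimension at most 1. Since $d_{i}-h_{i}+1\leq c$, the resulting
embedding is still primitive. The class of this reflection lies outside $G_{i}$,
and the classes at the old levels can be prescribed as before. Both cosets of
$G_{i}$ thus lie in $\Theta_{0}$, and $\Theta_{0}=\Omega$.

\smallskip

Finally, assume that $d_{j}-h_{j}=c$ whenever $h_{j}>0$. Call $\tau_{z}$
\emph{admissible} at level $j$ if $z\in M_{j}$ and $v(z^{2})=\gamma_{j}$. By
\eqref{low} and our choice of $A_{j}'$, such a reflection preserves $M_{j}$, and
its class lies in $G_{j}$. If $x,x'\in M_{j}$ have the same norm, of valuation
$\gamma_{j}$, then one of $\tau_{x-x'}$ and $\tau_{x'}\tau_{x+x'}$ is a product
of admissible reflections, and it takes $x$ to $x'$. By induction on an
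orthogonal basis, any two embeddings in $M_{j}$ of a uni-valued lattice of
valuation $\gamma_{j}$ differ by a product of admissible reflections. The same
holds with $P_{j}$ in place of $M_{j}$.

Let $f:N\to L$ be a primitive embedding. We claim that after composing $f$ with
an isometry of $V$ whose class is in $G$, we may assume that $f=\iota$ on
$N_{<j}$ and that $f$ embeds $N_{\geq j}$ primitively in $M_{j}$. This holds for
$j=1$, since $M_{1}=L$. Assume it for $j$. Admissible reflections then make
$f=\iota$ on $N_{j}$ as well, so that $f(N_{>j})$ is primitive of corank $c$ in
$L^{(j)}$. If $j<t$, let $T$ be its projection to $P_{j}$. We have
$(T,T)\subseteq s_{j+1}R$.

Suppose that $h=h_{j}>0$. The image of $T$ in $\ol{P}_{j}$ has dimension at
least $d_{j}-c=h$, and it lies in $\ol{E_{j}'}$ by \eqref{low}. Hence there are
$y_{1},\ldots,y_{h}\in T$ and $z_{1},\ldots,z_{h}\in E_{j}'$ with
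$(y_{i},z_{k})=s_{j}\delta_{ik}$. Let $B_{y}$ and $B_{z}$ be their Gram
matrices. By successive approximation, the equation
$B_{y}+2s_{j}\Lambda+\Lambda B_{z}\Lambda=0$ has a symmetric solution $\Lambda$
with entries in $(s_{j+1}/s_{j})R$. The vectors
$e_{i}=y_{i}+\sum_{k}\Lambda_{ik}z_{k}$ then span a totally isotropic sublattice,
and $(T,e_{i})\subseteq s_{j+1}R$. Together with the $z_{k}$ they span a copy of
$H(s_{j})^{h}$. After applying admissible reflections of $P_{j}$ to $f$, we may
assume that the $e_{i}$ are the basis vectors $e$ of the summand $H(s_{j})^{h}$
of $P_{j}$.

It follows, trivially if $h=0$, that the component in $H(s_{j})^{h}$ of any
$y\in T$ lies in the sublattice $H(s_{j+1})^{h}$ of Step 1. The component of $y$
in $A_{j}$ then has its norm in $s_{j+1}R$, and by Lemma \ref{aniso}$(i)$ it
lies in $A_{j+1}'\oplus A_{j+1}''$. Thus $f(N_{>j})\subseteq M_{j+1}$. It is
primitive there, being primitive in the larger lattice $L^{(j)}$. This proves
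the claim.

After the step $j=t$ we have $f=\iota$. Since the isometries fixing $\iota(N)$
have classes in $G_{\infty}$, we conclude that $\Theta_{0}\subseteq G$.
\end{proof}

For $N=L$ the theorem reduces to Kneser's description of the spinor norms of
$O(L)$ by the Jordan components (see \cite[92:5]{O2} for a single component).

\section{Towards a Criterion in Residue Characteristic 2 \label{Ch2}}

Corollary \ref{inter} does not extend to dyadic fields, even if the residue
field is large. Let $\pi$ be a uniformizer, and take $N=\langle2\pi^{2}\rangle$
and $L=\langle2,2\pi^{4}\rangle$. Then $L$ represents $N$, and $N\oplus H$
represents $L$. A primitive embedding requires a unit $y$ for which
\[1-\pi^{2}y^{2}=(1+\pi y)^{2}-2\pi y(1+\pi y)\]
is a square. This is impossible over $\Z_{2}$. It is also impossible whenever
$v(2)$ is even and positive, since the last term then has an odd valuation
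smaller than $v(4)$. We now show that the loss caused by such phenomena is
bounded.

\subsection{A Uniform Estimate}

Let $R$ be any valuation ring with $2\neq0$, not necessarily 2-Henselian. Assume
that there are integers $u$, $u'$, and $\kappa$ with the following properties:
\begin{enumerate}
\item[(a)] Every space over $\K$ of dimension larger than $u$ is isotropic.
\item[(b)] Every unimodular lattice of rank larger than $u'$ has a summand $H$.
\item[(c)] Every free module of rank larger than $\kappa$ with an $R$-valued
symmetric bilinear form contains a primitive vector with norm in $2R$.
\end{enumerate}
If (a) holds, then one can take $\kappa=u$ and $u'=2u$. For the latter, note that
the reductions of the isotropic vectors span a subspace of codimension at most
$u$. In rank larger than $2u$ this subspace is not orthogonal to itself, so that
two isotropic vectors pair to a unit.

For a dyadic local field with ramification index $e$ we can take $u=u'=4$, by
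63:19 and 93:18 of \cite{O2}, and $\kappa=\min\{e,2\}$. Indeed, every element of
$R$ is congruent modulo 2 to some $a^{2}+\pi b^{2}$. Hence the norm is congruent
to $\alpha(x)^{2}+\pi\beta(x)^{2}$ for two linear forms $\alpha$ and $\beta$,
and the second term can be omitted if $e=1$.

\begin{thm}
If $L$ represents $N$, then
\[\max\Big\{c,\Big\lceil\frac{d}{2}\Big\rceil\Big\}\leq\mu(N,L)\leq
\max\Big\{c,\Big\lfloor\frac{d+u+u'+2}{2}\Big\rfloor+2\kappa\Big\}.\]
In particular, over a dyadic local field $N$ embeds primitively in $L$ if
$d\leq2c-17$, and over an unramified one if $d\leq2c-13$. It never does so if
$d>2c$. \label{dyadic}
\end{thm}

We need two lemmas. The first one is the analogue for embeddings of O'Meara's
cancellation of hyperbolic planes \cite[93:14]{O2}.

\begin{lem}
If $L\oplus H(s)$ represents $N\oplus H(s)$, then $L$ represents $N$.
\label{cancel}
\end{lem}

\begin{proof}
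Let the given embedding take $x+\xi e+\eta e'$ to
$g(x,\xi,\eta)+\xi'e+\eta'e'$. Then
$\binom{\xi'}{\eta'}=B\binom{\xi}{\eta}+b(x)$ for a matrix $B$ and a linear map
$b$. It suffices to choose $\xi$ and $\eta$ as linear functions of $x$ in such a
way that $\xi\eta=\xi'\eta'$, since $g$ then preserves norms. If some entry of
$B$ is a unit, we take one of $\xi$ and $\eta$ to be 0, and choose the other so
that one of $\xi'$ and $\eta'$ vanishes. Otherwise $1-B$ is invertible, and we
solve the equations $\xi'=\xi$ and $\eta'=\eta$.
\end{proof}

\begin{lem}
Let $g:Y\to W$ be a linear map of finite-dimensional vector spaces, and let
$Y'\subseteq Y$ and $U\subseteq W$ be subspaces. One can add to $g$ a linear map
$Y\to U$ vanishing on $Y'$, so that the sum either has its kernel inside $Y'$ or
has image $g(Y)+U$. \label{complete}
\end{lem}

\begin{proof}
Choose the sum to have maximal rank. If its kernel contains some $x\notin Y'$
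and its image misses some $z\in U$, then adding a rank 1 map which kills $Y'$
and takes $x$ to $z$ increases the rank.
\end{proof}

The iterated use of Lemma \ref{complete} below is the computation of the maximal
rank of a completion of a triangular partial matrix, as in \cite{CJRW}.

\begin{proof}[Proof of Theorem \ref{dyadic}]
The lower bound is the inequality of S\'a and Thompson, and we recall its proof.
By the Smith normal form, $l_{j}$ is the least rank of a matrix congruent modulo
$I_{\gamma_{j}}$ to a Gram matrix of $L$. The image of an embedding $f$ contains
$m-\mu(f)$ vectors of a basis of $L$, and their Gram matrix is congruent to a
matrix of rank at most $n_{j}$. Adding $\mu(f)$ rows and columns gives
$l_{j}\leq n_{j}+2\mu(f)$.

For the upper bound, (b) and Lemma \ref{cancel} allow us to remove common
summands $H(s_{j})$ from $L_{j}$ and $N_{j}$. This changes neither $c$ nor $d$,
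and adding the summands back does not increase $\mu$. We may thus assume that
$\min\{\rk L_{j},\rk N_{j}\}\leq u'$ for all $j$. Then
\begin{equation}
l_{j}-n_{j-1}=d_{j-1}+\rk L_{j}=d_{j}+\rk N_{j}\leq d+u'. \label{diag}
\end{equation}

Put $M=N\oplus N_{t+1}$, where $N_{t+1}$ is a free module of rank $m+1$ with the
zero form. Put $M_{\geq j}=N_{j}\oplus\ldots\oplus N_{t+1}$. Let $\mathcal{R}$
be the set of linear maps $M\to L$ which preserve the forms. It is not empty.
For $f\in\mathcal{R}$ and $1\leq j\leq t$, let $\rho_{j}$ be the rank of the
induced map $\ol{M}_{\geq j}\to\ol{L}/\ol{L}_{>j}$. Choose $f$ with
$\sum_{j}\rho_{j}$ maximal.

\smallskip

\emph{Step 1: We have $l_{j}-n_{j-1}-2\rho_{j}\leq u+2$ for all $j$.} Suppose
that this fails for some $j$, and put
\[U=\ol{f}(\ol{M}_{\geq j})+\ol{L}_{>j},\qquad
Y=\{x\in\ol{M}_{\geq j}\,|\,\ol{f}(x)\in\ol{L}_{>j}\}.\]
Then $U$ has codimension $l_{j}-\rho_{j}$ in $\ol{L}$, and $Y$ has codimension
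$n_{j-1}+\rho_{j}$ in $\ol{M}$. Moreover $Y\neq0$, since $\rk N_{t+1}>m$. Choose
a direct summand $L'$ of the module $L$ whose reduction is a complement of $U$.
Choose a direct summand $\Phi$ of $\operatorname{Hom}(M,R)$ whose reduction
restricts isomorphically onto the dual of $Y$.

For $z\in\K L$ put $\lambda_{z}(x)=(f(x),z)$. The vectors $z\in\K L'$ with
$\lambda_{z}\in\K\Phi$ form a subspace of dimension at least
$l_{j}-n_{j-1}-2\rho_{j}\geq u+3$. By (a), applied twice, this subspace contains
a totally isotropic plane, with basis $z,z'$. If $\lambda_{z}$ and
$\lambda_{z'}$ are not both 0, put
\[\delta(x)=\lambda_{z}(x)z'-\lambda_{z'}(x)z.\]
Otherwise put $\delta(x)=\lambda(x)z$, with any non-zero $\lambda\in\Phi$. In
both cases $\delta\neq0$, $\delta(x)^{2}=0$, and $(f(x),\delta(x))=0$ for all
$x$. After multiplying $\delta$ by a scalar, we have $\delta\in\Phi\otimes L'$
and $\ol{\delta}\neq0$. Then $f+\delta\in\mathcal{R}$, and $\ol{\delta}$ does
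not vanish on $Y$.

We compare the ranks for $f+\delta$ with those for $f$. Let $i\geq j$. If
$x\in\ol{M}_{\geq i}$ and $(\ol{f}+\ol{\delta})(x)\in\ol{L}_{>i}$, then
$\ol{\delta}(x)\in U\cap\ol{L'}=0$. Hence the new kernel is the intersection of
the old one with $\ker\ol{\delta}$. Thus $\rho_{i}$ does not decrease, and
$\rho_{j}$ increases. Now let $i<j$, and let $\psi$ be a functional on
$\ol{L}/\ol{L}_{>i}$ which kills $(\ol{f}+\ol{\delta})(\ol{M}_{\geq i})$. As
$\psi\ol{f}$ vanishes on $Y$, so does $\psi\ol{\delta}$. The latter lies in
$\ol{\Phi}$, and is therefore 0. Hence $\psi$ kills $\ol{f}(\ol{M}_{\geq i})$,
and again $\rho_{i}$ does not decrease. This contradicts the choice of $f$.

\smallskip

\emph{Step 2: Rank 1 modifications.} Let $1\leq j<t$, and take
\[z\in L_{>j}\text{ with }z^{2}\in2s_{j+1}R,\qquad
w\in N_{\leq j}^{*}\text{ with }w^{2}\in2s_{j}^{-1}R.\]
We claim that for every $g\in\mathcal{R}$ there is an element of $\mathcal{R}$
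which is congruent modulo $I_{0}$ to $x\mapsto g(x)+(x,w)z$. Put
$w'=g(w)\in s_{j}^{-1}L$, and let
\[B=\begin{pmatrix}z^{2}/2&1+(z,w')\\-1&w^{2}/2\end{pmatrix}.\]
Then $(z,w')\in I_{0}$ and $\det B\in1+I_{0}$, and $B+B^{T}$ is the Gram matrix
of $z$ and $w'$. For $y\in\K L$ define
\[\sigma(y)=y-\xi z-\eta w',\qquad\text{where}\quad
B\binom{\xi}{\eta}=\binom{(z,y)}{(w',y)}.\]
We have $2(y,\xi z+\eta w')=(\xi z+\eta w')^{2}$, so that $\sigma$ is an isometry
(this is Wall's parametrization \cite{W}). For $y=g(x)$ we have
$(z,y)\in s_{j+1}R$ and $(w',y)=(w,x)\in R$. Cramer's rule gives
$\xi\equiv-(w,x)$ modulo $I_{0}$ and $\eta\in s_{j+1}R$. In particular
$\eta w'\in I_{0}L$, and $\sigma g$ is the required map.

The vectors $z$ as above form a submodule of $L_{>j}$. Let
$U_{j}\subseteq\ol{L}_{>j}$ be its image, and put $U_{t}=0$. The vectors $w$
also form a submodule. Let $Y_{j}\subseteq\ol{M}$ be the common kernel of the
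reductions of the functionals $(\cdot,w)$, and put $Y_{0}=\ol{M}$. Both $U_{j}$
and $Y_{j}$ decrease with $j$, and $Y_{j-1}\supseteq\ol{M}_{\geq j}$. Applying
(c) to $L_{>j}$ and $N_{\leq j}^{*}$, with suitably rescaled forms, we get
\[\dim U_{j}\geq m-l_{j}-\kappa,\qquad\codim Y_{j}\geq n_{j}-\kappa.\]
By the claim, the set of reductions of elements of $\mathcal{R}$ is stable under
adding any linear map $\ol{M}\to U_{j}$ which vanishes on $Y_{j}$.

\smallskip

\emph{Step 3: Completion.} Put $r=m-\lfloor(d+u+u'+2)/2\rfloor-2\kappa$. By Step
1 and \eqref{diag}, for $1\leq j\leq t$ we have
\begin{equation}
\codim Y_{j-1}+\dim\big(\ol{f}(Y_{j-1})+U_{j}\big)\geq
n_{j-1}+\rho_{j}+m-l_{j}-2\kappa\geq r. \label{cut}
\end{equation}
We now modify $f$ for $j=t-1,\ldots,1$ in turn, so as to achieve
\begin{equation}
\codim Y_{j-1}+\dim\ol{f}(Y_{j-1})\geq r. \label{goal}
\end{equation}
For $j=t$ this is just \eqref{cut}. At stage $j$ we apply Lemma \ref{complete}
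to the restriction of $\ol{f}$ to $Y_{j-1}$, with the subspaces $Y_{j}$ and
$U_{j}$. Step 2 realizes this modification in $\mathcal{R}$, and it does not
affect \eqref{cut} for the indices up to $j$. If the new kernel lies in $Y_{j}$,
then \eqref{goal} for $j$ follows from \eqref{goal} for $j+1$. Otherwise it
follows from \eqref{cut}. At the end $\ol{f}$ has rank at least $r$.

Finally, for every linear map $\varphi:N\to N_{t+1}$, the map
$x\mapsto f(x+\varphi(x))$ is an embedding of $N$ in $L$. By Lemma
\ref{complete} with $Y'=0$ and $U=\ol{f}(\ol{N}_{t+1})$, we can choose $\varphi$
so that the reduction of this embedding either is injective or has the same
image as $\ol{f}$. Hence $\mu(N,L)\leq\max\{c,m-r\}$, as asserted.
\end{proof}

\subsection{Indefinite Lattices over Number Fields}

Let $N$ and $L$ now be lattices over the ring of integers of a number field, and
assume that $L$ is isotropic at some archimedean place. If $c\geq3$, then $N$
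embeds primitively in $L$ as soon as it does so at every finite place and
$L$ represents $N$ at every archimedean place. This is the spinor genus argument
of Kneser \cite{K} and Hsia \cite{H}. The local embeddings give a lattice in the
genus of $L$ which contains $N$ primitively. Rotations of $N^{\perp}$ preserve
this property, and they have all possible spinor norms at the finite places
\cite[91:6]{O2}. Hence every spinor genus contains such a lattice, and each
spinor genus is a single class \cite[104:5]{O2}.

Theorem \ref{main} thus settles the conditions at all the odd primes. In
particular, together with the 2-adic conditions of \cite{N}, it decides whether
an even $\Z$-lattice embeds primitively, in corank at least 3, in a given even
indefinite lattice of odd determinant. For arbitrary $L$, write
$d(\mathfrak{p})$ for the invariant $d$ of the completions at $\mathfrak{p}$.
Combining \eqref{odd} with Theorem \ref{dyadic} gives

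\begin{cor}
Let $L$ be indefinite, and assume that it represents $N$ at every place. Suppose
that $d(\mathfrak{p})\leq2c-4$ at the odd primes, $d(\mathfrak{p})\leq2c-13$ at
the unramified dyadic primes, and $d(\mathfrak{p})\leq2c-17$ at the ramified
dyadic primes. Then $N$ embeds primitively in $L$. Conversely, a primitive
embedding requires $d(\mathfrak{p})\leq2c$ for every $\mathfrak{p}$.
\end{cor}

Over $\Z$, let $\Delta_{N}$ and $\Delta_{L}$ be the discriminant groups, and let
$\ell_{p}$ denote the $p$-rank of a finite abelian group. Then
\[d(p)=c+\max_{k\geq0}\big(\ell_{p}(p^{k}\Delta_{N})-
\ell_{p}(p^{k}\Delta_{L})\big).\]
Up to the value of the constants, the corollary thus extends Nikulin's
sufficient condition $\ell_{p}(\Delta_{N})<c$ \cite[Corollary 1.12.3]{N} from
even unimodular lattices $L$ to all indefinite ones. We do not expect the dyadic
constants to be optimal. An exact criterion at dyadic primes, in the remaining
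range $2c-17<d\leq2c$, is still open.

\end{document}
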